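# A closed formula for the normal forms of quadratic superattracting germs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Abate and Raissy listing the infinite order normal forms of two-dimensional superattracting germs with non-degenerate quadratic term. All these normal forms come from one formula, in which two power series are evaluated at a $2\times2$ matrix of linear forms. We also correct some formulas in the original list.

## 0. Introduction

A basic way of understanding a local dynamical system is to look for coordinates in which it is as simple as possible. A non-zero superattracting germ in one variable is formally conjugated to a monomial. In two variables the higher order terms cannot always be removed, and Poincaré–Dulac theory gives no information, because all monomials are resonant when the linear part vanishes.

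Procedures going beyond the Poincaré–Dulac normal form of a map were developed by Belitskii [B1], by Chen and Della Dora [CD], and by Wang, Zheng and Peng [WZP1, 2]. The last authors introduced *infinite order normal forms*. In such a form, each homogeneous term has been reduced as far as possible by conjugations tangent to the identity that preserve the preceding terms (see Definition 1.1).

Let $\mathcal H^m$ be the space of pairs of homogeneous polynomials of degree $m$ in $(z,w)$. We write $O_m$ for a formal series of order at least $m$, and $F_m\in\mathcal H^m$ for the term of degree $m$ of a formal map $F$. Orthogonality in $\mathcal H^m$ refers to the Fischer Hermitian product [F]. If $e_1,e_2$ is the standard basis of $\mathbb C^2$, the monomials $z^jw^ke_h$ are orthogonal for this product, and
$$\|z^jw^ke_h\|^2=\frac{j!\,k!}{(j+k)!}.$$

Abate and Raissy [AR] computed the infinite order normal form of $F=F_2+O_3$ for each quadratic term $F_2$ in the classification of [A], apart from four degenerate ones. Here is their main theorem, with the corrections described after the statement. We keep their labels, among which there is no (viii).

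**Theorem 0.1.** *Let $F=F_2+O_3$ be a formal self-map of $(\mathbb C^2,0)$, with $F_2$ in the list below, and put $r=\bar\rho$, $s=\bar\tau$. There is exactly one formal map $\Phi=I+O_2$ such that $G=\Phi^{-1}\circ F\circ\Phi$ is in infinite order normal form. Moreover $G=F_2+K$, where $K$ is given as follows in terms of uniquely determined series $\varphi,\psi\in\mathbb C[[\zeta]]$ of order at least $3$.*

(i) *If $F_2=(z^2,zw)$ or $F_2=(-z^2,-z^2-zw)$, then*
$$K=\bigl(\varphi(w)-z\psi'(w),\ 2\psi(w)\bigr).$$

(ii) *If $F_2=(-zw,-z^2-w^2)$, then*
$$K=\varphi(z+w)\,(-2,1)+\psi(w-z)\,(2,1).$$

(iii) *If $F_2=(zw,zw+w^2)$, then*
$$K=\bigl(w\varphi'(z)+\psi(z),\ 2\varphi(z)-w\varphi'(z)-\psi(z)\bigr).$$

(iv) *If $F_2=(-\rho z^2,(1-\rho)zw)$ with $\rho\ne0,1$, then*
$$K=\bigl((r-1)z\varphi'(w)+\psi(w),\ -2r\varphi(w)\bigr).$$

(v) *If $F_2=(-z^2+zw,w^2)$, then*
$$K=\varphi(\tfrac z2+w)\,(1,-\tfrac14)+\psi(z)\,(0,1).$$

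(vi) *If $F_2=(\rho z^2+zw,(1+\rho)zw+w^2)$ with $\rho\ne0,-1$, then*
$$K=\varphi(t_+z+w)\Bigl(\frac1{rt_+^2},1\Bigr)+\psi(t_-z+w)\Bigl(\frac1{rt_-^2},1\Bigr),$$
*where $t_\pm$ are the roots of $Q(t)=r(1+r)t^2+2rt+1$.*

(vii) *If $F_2=(\rho(-z^2+zw),(1-\rho)(zw-w^2))$ with $\rho\ne0,1$, then*
$$K=\bigl[\varphi(z+w)+z\psi'(z+w)\bigr](1-r,r)+\psi(z+w)\,(0,2r).$$

(ix) *If $F_2=(-z^2,-w^2)$, then*
$$K=\bigl(\varphi(w),\psi(z)\bigr).$$

(x) *If $F_2=(-\rho z^2,(1-\rho)zw-w^2)$ with $\rho\ne0,1$, then*
$$K=\varphi(w)\,(1,0)+\psi\Bigl(\frac{2z}{1-r}+w\Bigr)\Bigl(\frac{(1-r)^2}{4r},1\Bigr).$$

(xi) *If $F_2=(-\rho z^2+(1-\tau)zw,(1-\rho)zw-\tau w^2)$ with $\rho,\tau\ne0,1$ and $\rho+\tau\ne1$, then*
$$K=\varphi(t_+z+w)\Bigl(\frac s{rt_+^2},1\Bigr)+\psi(t_-z+w)\Bigl(\frac s{rt_-^2},1\Bigr),$$
*where $t_\pm$ are the roots of $Q(t)=r(r-1)t^2+2rst+s(s-1)$.*

The statement in the arXiv version of [AR] omits the complex conjugation of the parameters, has a misprint in (iv), and has an incorrect formula in (vii). The longer expressions given there for (vi) and (xi) are reparametrizations of ours. Remarks 2.1 and 2.2 give the details and show that the corrections are necessary.

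The proof in [AR] starts from a general conjugation formula written with symmetric multilinear maps. It then computes an image and its orthogonal complement in a monomial basis for each $F_2$, solving coefficient recurrences in the harder cases. Uniqueness is quoted from [WZP2, Theorem 4.9].

Here one Taylor expansion gives existence, uniqueness and the infinite order property. One commutation relation then gives all the normal forms at once, without any classification of the quadratic terms. Below, ${}^*$ denotes the conjugate transpose.

**Theorem 0.2.** *Let $F=F_2+O_3$, write $\operatorname{Jac}F_2=zA+wB$, and assume that $\det\operatorname{Jac}F_2\not\equiv0$. Choose $a,b\in\mathbb C$ such that $C=aA^*+bB^*$ is invertible, and put*
$$T=C^{-1}(wA^*-zB^*).$$
*There is exactly one $\Phi=I+O_2$ such that $G=\Phi^{-1}\circ F\circ\Phi$ is in infinite order normal form, and*
$$G=F_2+\varphi(T)e_1+\psi(T)e_2$$
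*for uniquely determined $\varphi,\psi\in\mathbb C[[\zeta]]$ of order at least $3$.*

The tools are classical. Lemma 1.1 is the form taken, for zero linear part, by the conjugation formulas of [WZP2] and [AR]. Describing a normal form by the adjoint differential operator is the method of Belitskii [B2] and of Elphick et al. [ETBCI], based on [F]; see also the appendix of [S]. What we add is the explicit solution of the adjoint system, which replaces the coefficient computations of [AR]. No result from these papers is used in the proofs.

## 1. Renormalization

From now on $F=F_2+O_3$ and $J=\operatorname{Jac}F_2$. The entries of $J$ are linear forms, so $J\mathcal H^{m-1}\subseteq\mathcal H^m$.

**Lemma 1.1.** *If $\Phi=I+H+O_{k+1}$ with $H\in\mathcal H^k$ and $k\ge2$, then*
$$\Phi^{-1}\circ F\circ\Phi=F+JH+O_{k+2}.$$

*Proof.* Since $\operatorname{Jac}F=J+O_2$ and $2k\ge k+2$, Taylor's formula gives $F\circ\Phi=F+JH+O_{k+2}$. Since $\Phi^{-1}=I+O_k$ and $F\circ\Phi=O_2$, composing on the left with $\Phi^{-1}$ only adds terms of order at least $2k$. ∎

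In particular, conjugations tangent to the identity preserve $F_2$. We now spell out the notion of infinite order normal form used in [WZP2] and [AR], without their recursive notation.

**Definition 1.1.** Let $G=G_2+O_3$ and $m\ge3$. Consider all $\Phi=I+O_2$ such that $G-\Phi^{-1}\circ G\circ\Phi=O_m$, and let $W_m(G)\subseteq\mathcal H^m$ be the set of the terms of degree $m$ of these differences. The map $G$ is in *infinite order normal form* if, for every $m\ge3$, the term $G_m$ is orthogonal to a vector subspace of maximal dimension contained in $W_m(G)$.

**Proposition 1.2.** *Assume that $\det J\not\equiv0$.*

(a) *For each $m\ge3$ let $\mathcal N^m$ be any complement of $J\mathcal H^{m-1}$ in $\mathcal H^m$. There is exactly one $\Phi=I+O_2$ such that $G=\Phi^{-1}\circ F\circ\Phi$ satisfies $G_m\in\mathcal N^m$ for all $m\ge3$.*

(b) *A map $G=F_2+O_3$ is in infinite order normal form if and only if $G_m\perp J\mathcal H^{m-1}$ for all $m\ge3$.*

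*Proof.* The hypothesis makes $H\mapsto JH$ injective.

(a) Write $\Phi=I+\sum_{k\ge2}H_k$. Fix $k\ge2$ and put $\Psi=I+\sum_{2\le j<k}H_j$, so that $\Psi^{-1}\circ\Phi=I+H_k+O_{k+1}$. Applying Lemma 1.1 to $\Psi^{-1}\circ F\circ\Psi$ gives
$$G_{k+1}=(\Psi^{-1}\circ F\circ\Psi)_{k+1}+JH_k.$$
Thus, once $H_2,\dots,H_{k-1}$ are given, exactly one $H_k$ makes $G_{k+1}$ belong to $\mathcal N^{k+1}$. Induction on $k$ proves (a).

(b) Let $\Phi\ne I$, and let $H\in\mathcal H^k$ be the first non-zero term of $\Phi-I$. By Lemma 1.1, the first non-zero term of $G-\Phi^{-1}\circ G\circ\Phi$ is $-JH$, of degree $k+1$. Hence $W_m(G)=J\mathcal H^{m-1}$, which is itself a vector space. ∎

## 2. Superattracting germs

By Proposition 1.2, it only remains to find the spaces
$$\mathcal N^m=(J\mathcal H^{m-1})^\perp\subset\mathcal H^m,\qquad m\ge3.$$
Write $J=zA+wB$, and put
$$E(z,w)=zA^*+wB^*,\qquad D=A^*\partial_z+B^*\partial_w.$$
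Thus $E$ is the transpose of $J$ with conjugated coefficients.

**Lemma 2.1.** *We have $\mathcal N^m=\{K\in\mathcal H^m: DK=0\}$. If $\det J\not\equiv0$, then $\dim\mathcal N^m=2$.*

*Proof.* Let $H\in\mathcal H^{m-1}$ and $K\in\mathcal H^m$. One checks on monomials that $m\langle zH,K\rangle=\langle H,\partial_zK\rangle$, and likewise for $w$. Hence $m\langle JH,K\rangle=\langle H,DK\rangle$, which proves the first claim. If $\det J\not\equiv0$, multiplication by $J$ is injective, so $\dim\mathcal N^m=2(m+1)-2m=2$. ∎

It is therefore enough to exhibit two independent solutions of $DK=0$ in each degree.

*Proof of Theorem 0.2.* The matrices $\alpha=C^{-1}A^*$ and $\beta=C^{-1}B^*$ commute, because $a\alpha+b\beta=I$. Since $T=w\alpha-z\beta$ and $D=C(\alpha\partial_z+\beta\partial_w)$, we get
$$D(T^me_h)=mC(-\alpha\beta+\beta\alpha)T^{m-1}e_h=0,\qquad h=1,2.$$
The solutions $T^me_1$ and $T^me_2$ are independent, because $T=I$ at $(z,w)=(-b,a)$. So they form a basis of $\mathcal N^m$, and Proposition 1.2 concludes the proof. ∎

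Theorem 0.1 describes the same spaces in bases adapted to the zeros of $\det E$.

*Proof of Theorem 0.1.* For $p=(p_1,p_2)\in\mathbb C^2$ put $\ell_p=p_1z+p_2w$. For a series $f$ in one variable, a constant vector $u$ and a formal map $K$, we have
$$D\bigl(f(\ell_p)u\bigr)=f'(\ell_p)E(p)u,\qquad D(\ell_qK)=E(q)K+\ell_q\,DK.$$
Let $p,q\in\mathbb C^2$ be independent, and let $u,v\in\mathbb C^2$ be non-zero. These two identities give two types of solutions of $DK=0$, with $f,g$ arbitrary.

- **Type I.** If $E(p)u=E(q)v=0$, take $K=f(\ell_p)u+g(\ell_q)v$.
- **Type II.** If $E(p)u=E(p)v+E(q)u=0$, take $K=f(\ell_p)u+g(\ell_p)v+\ell_q\,g'(\ell_p)u$.

In both types the choices $(f,g)=(\zeta^m,0)$ and $(0,\zeta^m)$ give independent solutions: the first is non-zero and divisible by $\ell_p^m$, while the second is not divisible by $\ell_p^m$. When $\det E\not\equiv0$, they form a basis of $\mathcal N^m$ by Lemma 2.1.

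The following table supplies $p,u,q,v$. In every row $\det E\not\equiv0$, and the required relations are checked by multiplying a $2\times2$ matrix by a vector.

| Case | $E(z,w)$ | Type | $p$ | $u$ | $q$ | $v$ |
|---|---|---|---|---|---|---|
| (i) | $\begin{pmatrix}2z&w\\0&z\end{pmatrix}$ or $-\begin{pmatrix}2z&2z+w\\0&z\end{pmatrix}$ | II | $(0,1)$ | $(1,0)$ | $(-1,0)$ | $(0,2)$ |
| (ii) | $-\begin{pmatrix}w&2z\\z&2w\end{pmatrix}$ | I | $(1,1)$ | $(-2,1)$ | $(-1,1)$ | $(2,1)$ |
| (iii) | $\begin{pmatrix}w&w\\z&z+2w\end{pmatrix}$ | II | $(1,0)$ | $(1,-1)$ | $(0,1)$ | $(0,2)$ |
| (iv) | $\begin{pmatrix}-2rz&(1-r)w\\0&(1-r)z\end{pmatrix}$ | II | $(0,1)$ | $(1,0)$ | $(r-1,0)$ | $(0,-2r)$ |
| (v) | $\begin{pmatrix}w-2z&0\\z&2w\end{pmatrix}$ | I | $(\frac12,1)$ | $(1,-\frac14)$ | $(1,0)$ | $(0,1)$ |
| (vi) | $\begin{pmatrix}2rz+w&(1+r)w\\z&(1+r)z+2w\end{pmatrix}$ | I | $(t_+,1)$ | $(\frac1{rt_+^2},1)$ | $(t_-,1)$ | $(\frac1{rt_-^2},1)$ |
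| (vii) | $\begin{pmatrix}r(w-2z)&(1-r)w\\rz&(1-r)(z-2w)\end{pmatrix}$ | II | $(1,1)$ | $(1-r,r)$ | $(1,0)$ | $(0,2r)$ |
| (ix) | $-\begin{pmatrix}2z&0\\0&2w\end{pmatrix}$ | I | $(0,1)$ | $(1,0)$ | $(1,0)$ | $(0,1)$ |
| (x) | $\begin{pmatrix}-2rz&(1-r)w\\0&(1-r)z-2w\end{pmatrix}$ | I | $(0,1)$ | $(1,0)$ | $(\frac2{1-r},1)$ | $(\frac{(1-r)^2}{4r},1)$ |
| (xi) | $\begin{pmatrix}(1-s)w-2rz&(1-r)w\\(1-s)z&(1-r)z-2sw\end{pmatrix}$ | I | $(t_+,1)$ | $(\frac s{rt_+^2},1)$ | $(t_-,1)$ | $(\frac s{rt_-^2},1)$ |

In (vi) and (xi) we have $\det E(t,1)=2Q(t)$, and the relations follow, respectively, from
$$E(t,1)\binom{1}{rt^2}=Q(t)\binom1t,\qquad E(t,1)\binom{s}{rt^2}=-Q(t)\binom1t.$$
The roots $t_\pm$ are non-zero because $Q(0)\ne0$. They are distinct because the discriminants are $-4r$ and $4rs(r+s-1)$.

Taking $(f,g)=(\psi,\varphi)$ in (iii) and (iv), and $(f,g)=(\varphi,\psi)$ elsewhere, gives exactly the formulas in the statement. Proposition 1.2 concludes the proof. ∎

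The remaining remarks are not needed for the proofs. The first two compare Theorem 0.1 with the statement in the arXiv version of [AR].

**Remark 2.1.** Suppose that the parameters are real. Then (i)–(iii), (v), (ix) and (x) are as in [AR].

In (vi) and (xi), our $t_\pm$ are the numbers denoted there by $m$ and $n$ with subscripts. The formulas of [AR] are obtained by replacing our pair $(\varphi,\psi)$ with
$$\Bigl(\tfrac{\lambda+\mu}2\varphi+\kappa\psi,\ \tfrac{\lambda-\mu}2\varphi-\kappa\psi\Bigr),$$
where
$$(\lambda,\mu,\kappa)=\Bigl(1,-\sqrt{-\rho},\tfrac{\rho(1+\rho)}{2\sqrt{-\rho}}\Bigr)\ \text{ in (vi)},\qquad (\lambda,\mu,\kappa)=\bigl(\sqrt{\rho+\tau-1},\sqrt{\rho\tau},1\bigr)\ \text{ in (xi)}.$$
This substitution is invertible, since its determinant is $-\lambda\kappa\ne0$.

In (iv), the second component is printed as $-2\rho\varphi(z)$. This cannot give the orthogonal complement, since $(0,z^m)\in J\mathcal H^{m-1}$. The printed family is still a complement, even for non-real $\rho$. Indeed, $J\mathcal H^{m-1}$ contains all monomials except $w^me_1$, $zw^{m-1}e_1$ and $w^me_2$, and it contains $(-2\rho zw^{m-1},(1-\rho)w^m)$. So Proposition 1.2(a) applies to the printed family too.

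In (vii), the printed expression is
$$\Bigl(z\partial_z[\varphi+\psi]-\varphi,\ \tfrac{\rho-1}\rho\bigl(z\partial_z[\varphi-\psi]-3\varphi+2\psi\bigr)\Bigr),$$
with $\varphi,\psi$ evaluated at $z+w$. For $\psi=-\varphi=\zeta^4$ it equals
$$(z+w)^3\Bigl(z+w,\ \tfrac{1-\rho}\rho(3z-5w)\Bigr)=J\cdot\frac{(z+w)^3}{\rho}\binom13 .$$
This is a non-zero removable term, so the printed family is not a complement for any $\rho$. The coefficients computed for this case in [AR, Section 2] do agree with our (vii); the slip occurs when they are summed.

**Remark 2.2.** For non-real parameters, using $\rho,\tau$ instead of $r,s$ in Theorem 0.1 gives the annihilator of $J\mathcal H^{m-1}$ for the *bilinear* version of the Fischer product. This is a complement exactly when the Gram determinant of that bilinear form on $J\mathcal H^{m-1}$ is non-zero. The determinant is a polynomial in the parameters, positive at admissible real values. Hence, by Proposition 1.2(a), the formulas without conjugation also give unique representatives outside a countable union of proper algebraic sets of parameters.

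Exceptions do occur. In (iv), with $\rho=(1+i)/2$, $\varphi=\zeta^4$ and $\psi=0$, one gets
$$\bigl(4(\rho-1)zw^3,-2\rho w^4\bigr)=J\binom{-2iw^3}{0}.$$

**Remark 2.3.** As in the theory of [WZP2], uniqueness refers to conjugations tangent to the identity. A linear symmetry of $F_2$ can identify different normal forms. For instance, exchanging $z$ and $w$ conjugates $(-z^2+w^3,-w^2)$ to $(-z^2,-w^2+z^3)$.

**Remark 2.4.** If orthogonality is not required, a simpler representative is available. Let $\ell$ be a linear form not dividing $\det J$, and suppose that $JH=\ell^mv$ with $H\in\mathcal H^{m-1}$ and $v\in\mathbb C^2$. Multiplying by the adjugate of $J$ shows that $\ell^m$ divides $H$, so $H=0$. By dimension, $\ell^m\mathbb C^2$ is a complement of $J\mathcal H^{m-1}$. Thus Proposition 1.2(a) conjugates $F$, by a unique map tangent to the identity, to a unique map
$$F_2+\bigl(\varphi(\ell),\psi(\ell)\bigr)$$
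with $\varphi,\psi$ of order at least $3$.

**Remark 2.5.** When $\det J\equiv0$, the induction in Proposition 1.2(a) still works, and it determines $\Phi$ if each $H_k$ is taken orthogonal to the kernel of multiplication by $J$. Write $K=(K^1,K^2)$. For $F_2=(0,-z^2)$, $(0,zw)$, $(-z^2,0)$ and $(z^2-zw,0)$, the system $DK=0$ in degrees at least $3$ reduces, respectively, to
$$\partial_zK^2=0,\qquad K^2=0,\qquad \partial_zK^1=0,\qquad K^1=0.$$
These are the four second order normal forms of [AR, Proposition 0.2].
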